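# Exponential hedging in the Bachelier model: measurable payoffs, the sharp rate, and path dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exponential utility indifference prices in the $d$-dimensional Bachelier model with $n$ trading dates and risk aversion $n$. We identify the limit for every Borel payoff with a quadratic lower bound, and show that it dominates the price for every $n$. For Lipschitz payoffs we prove an explicit error bound of order $d\log n/n$, and show that this order is sharp. For path-dependent payoffs we obtain a limit theorem without the auxiliary options used by Cohen and Dolinsky. In general the limit involves martingales with jumps, and their formula fails.

## 1. Introduction

### Setting

Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions, and let $S_t=x+bt+W_t$. Put $h=1/n$ and $t_k=kh$. A strategy $\gamma$ consists of $\mathcal F_{t_k}$-measurable vectors $\gamma_k$, and its gain is $V^\gamma=\sum_{k<n}\gamma_k\cdot(S_{t_{k+1}}-S_{t_k})$. For a Borel function $\xi$ of $(S_{t_k})_{k\le n}$, the certainty equivalent and the indifference price are
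$$c_n(\xi)=\frac1n\log\inf_\gamma E\,e^{n(\xi-V^\gamma)},\qquad \pi_n(\xi)=c_n(\xi)-c_n(0).$$
We will see that $c_n=\pi_n-|b|^2/(2n)$. We write $\pi_n(f)$ when $\xi=f(S_1)$.

Matrices and tensors carry the Euclidean (Hilbert–Schmidt) norm, and $q(y)=|y|^2/2$. Let $G(\Sigma)=\frac12(\operatorname{Tr}\Sigma-d-\log\det\Sigma)$. Let $\mathcal A$ be the set of predictable processes $\sigma$ with symmetric positive definite values such that
$$J(\sigma):=E\int_0^1G(\sigma_t^2)\,dt<\infty .$$
Equivalently, $|\sigma|^2$ and $\log\det\sigma$ are integrable. Put $M^\sigma_t=\int_0^t\sigma\,dW$ and $X^\sigma=x+M^\sigma$.

### Previous results

Dolinsky and Zhang [DZ] proved that
$$\lim_n\pi_n(f)=\sup_{\sigma\in\mathcal A}\{Ef(X_1^\sigma)-J(\sigma)\}.\tag{1.1}$$
They assume that $f$ is bounded and lower semicontinuous, and that outside a ball it is $C^2$ with bounded gradient and $D^2f\le(1-\alpha)I$ for some $\alpha>0$. They also construct asymptotically $\varepsilon$-optimal hedges. They give no rate, leave unbounded payoffs such as calls open, and show that (1.1) can fail without semicontinuity.

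For $d=1$, Cohen and Dolinsky [CD] proved the analogue of (1.1) for nonnegative Lipschitz functionals of the linearly interpolated price path. They assume that the investor can also buy sufficiently cheap options paying $|S_{t_{k+1}}-S_{t_k}|^3$, and they ask whether this assumption can be removed.

Later work treats trinomial models [DZ2] and the performance of the classical delta hedge for smooth payoffs [D]. To my knowledge, [DZ] and [CD] remain the best results on $\pi_n$.

### New results

Define
$$U(f)=\sup\{Ef(X_1^\sigma)-J(\sigma):\ \sigma\in\mathcal A,\ X_1^\sigma\text{ has a Lebesgue density}\}.$$
Some statements use the growth condition
$$-C(1+|y|^2)\le f(y)\le C+a|y|^2\quad\text{for some }C<\infty,\ a<\tfrac12.\tag{G}$$
Under (G), let $\hat f$ be the smallest function such that $\hat f\ge f$ almost everywhere and $\hat f-q$ is concave. Define the value function
$$u(t,y)=\sup_{\sigma\in\mathcal A}\{E\hat f(y+\sqrt{1-t}\,M^\sigma_1)-(1-t)J(\sigma)\}.$$

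**Theorem 1 (measurable payoffs).** Let $f:\mathbb R^d\to\mathbb R$ be Borel with $f(y)\ge-C(1+|y|^2)$.

**(a)** We have $\pi_n(f)\le U(f)$ for every $n$, and $\pi_n(f)\to U(f)\in(-\infty,\infty]$. If $f$ is lower semicontinuous, then (1.1) holds.

**(b)** Assume (G). Then $U(f)=u(0,x)$, and $u(t,\cdot)-q$ is concave. For any Borel choice of supergradients, the hedge $\gamma_k=\nabla u(t_k,S_{t_k})+b/n$ satisfies, for every $n$,
$$\frac1n\log E\,e^{n(f(S_1)-V^\gamma)}\le U(f)-\frac{|b|^2}{2n}.$$

Thus this hedge is optimal up to $U(f)-\pi_n(f)$, which the next theorem estimates.

**Theorem 2 (sharp rate).** Assume (G).

**(a)** If $f$ is $L$-Lipschitz, then for all $n$ and $x$,
$$0\le U(f)-\pi_n(f)\le\frac{2d}{n}\Big(2+\log n+\log\big(1+L\sqrt{n/d}\,\big)\Big).$$

**(b)** If $f-q$ is concave, then $U(f)-\pi_n(f)\le\frac dn(C_0+2\log n)$, where $C_0$ is an absolute constant.

**(c)** We have $U(f)-\pi_n(f)=O(\log n/n)$ if there is $K$ such that, for all $y,z$ and $0<r\le1/K$,
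$$|f(y)-f(z)|\le K(1+|y-z|),\qquad \operatorname{Leb}\{w\in B(y,r):f(w)\ge f(y)-r\}\ge r^K.$$

**(d)** For the bounded $\sqrt d$-Lipschitz payoff $f(y)=-\sum_i\operatorname{dist}(y_i,\mathbb Z)$ and all $n\ge2$,
$$U(f)-\pi_n(f)\ge\frac dn\Big(\frac12\log n-C_0\Big).$$

Part (a) covers calls, puts, baskets and spreads. Part (c) covers Hölder payoffs and digital options on half-spaces and balls. Part (d) shows that the order is sharp in both $n$ and $d$. I do not determine the best constant.

For path-dependent claims, let $\mathbb D$ be the space of càdlàg paths $[0,1]\to\mathbb R^d$, and put $S^n_t=S_{\lfloor nt\rfloor/n}$. Let $\mathcal X$ be the class of martingales $X=X^\sigma+N$, on arbitrary filtered spaces carrying a Brownian motion. Here $\sigma\in\mathcal A$, and $N$ is a purely discontinuous square-integrable martingale with $N_0=0$. Set
$$J(X)=J(\sigma)+\tfrac12E|N_1|^2=E\Big[\int_0^1G(\sigma_t^2)\,dt+\tfrac12\sum_{t\le1}|\Delta X_t|^2\Big].$$

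**Theorem 3 (path dependence).** Let $F:\mathbb D\to\mathbb R$ be Lipschitz for the uniform norm and continuous for the Skorokhod topology.

**(a)** We have $\displaystyle\lim_n\pi_n(F(S^n))=\sup_{X\in\mathcal X}\{EF(X)-J(X)\}$.

**(b)** Suppose $F$ is Lipschitz for the norm $|\omega(1)|+\|\omega\|_{L^2[0,1]}$, as for Asian options. Then one may take $N=0$ in (a), and linear interpolation gives the same limit.

**(c)** Jumps cannot be omitted in general. Let $d=1$ and $x=0$, and take the softened up-and-out put
$$F(\omega)=20\min\{(1-\omega(1))^+,\ 4(1-\sup\omega)^+\}.$$
The limit is at least $23$, while the supremum over continuous martingales is at most $20$.

The payoff in (c) is the same for step and linear interpolation. Hence the formula of [CD] is false without the auxiliary options.

### Method

The upper bounds come from embedding discrete martingales in continuous ones without increasing the entropy cost. For the rate, we write the discrete problem as an iterated Cramér transform. Its one-step error is controlled by the volume product $\int e^{-\chi}\int e^{-\chi^*}$ of a convex function $\chi$. We bound this product in terms of Calabi's third-order invariant, which decays at a universal rate along the limiting equation.

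## 2. Two entropy lemmas and the proof of Theorem 1(a)

Let $P^0$ be the Girsanov measure under which $S-x$ is a Brownian motion. Since $dP/dP^0=e^{b\cdot(S_1-x)-|b|^2/2}$,
$$E\,e^{n(\xi-V^\gamma)}=e^{-|b|^2/2}E^0e^{n(\xi-V^{\gamma-b/n})}.$$
We may therefore assume $b=0$ from now on. Then $c_n(0)=0$ by (2.2) below, so $\pi_n=c_n$.

Write $\Gamma_h=\mathcal N(0,hI)$ and $m_2(\mu)=\int|y|^2d\mu$. Let $H$ denote relative entropy and $\operatorname{Ent}(\rho)=-\int\rho\log\rho$. We use three standard facts.

**Gibbs' inequality.** We have $\log\int e^{w}\ge Ew(Y)+\operatorname{Ent}(Y)$, with equality if $Y$ has density proportional to $e^w$. Taking $w=-\delta q/h$ gives
$$hH(\mu|\Gamma_h)\ge\frac{1-\delta}2m_2(\mu)-\frac{dh}2\log\frac1\delta,\qquad0<\delta<1.\tag{2.1}$$

**Duality.** Let $R_n$ be the law of $(S_{t_k})_{k\le n}$. Then
$$\pi_n(\xi)=\sup_Q\{E_Q\xi-hH(Q|R_n)\},\tag{2.2}$$
where $Q$ ranges over martingale laws with $E_Q\xi^-+H(Q|R_n)<\infty$. For arbitrary real Borel $\xi$, and strategies that are functions of past grid prices, this is the duality theorem of [Bar].

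The inequality "$\ge$" also holds for our larger class of strategies. Indeed, put $Z=(dQ/dR_n)(S)$. Under $Z\cdot P$, which we also call $Q$, the grid prices form an $(\mathcal F_{t_k})$-martingale, and
$$Ee^{n(\xi-V^\gamma)}\ge E_Qe^{n\xi-\log Z-nV^\gamma}.$$
If the left side is finite, then $(V^\gamma)^-\in L^1(Q)$, so the martingale transform $V^\gamma$ has mean zero. Jensen's inequality finishes the argument.

**Brenier maps** [Br, Mc]. Let $\mu,\nu$ have finite second moments and finite entropies. There is a convex function $v$ whose gradient pushes $\mu$ to $\nu$. Its distributional Hessian is a positive semidefinite matrix measure. The density $D^2_av$ of the absolutely continuous part satisfies the Jacobian equation, and therefore
$$\operatorname{Ent}(\nu)-\operatorname{Ent}(\mu)=\int\log\det D_a^2v\,d\mu.\tag{2.3}$$
For fixed $\mu$, the map $\nu\mapsto\nabla v$ is continuous from the quadratic Wasserstein space to $L^2(\mu)$.

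The first lemma uses Bass's embedding [Bas] in the multidimensional form of [BBHK]. It is a finite-$n$ counterpart of Gantert's inequality for specific relative entropy [Ga, BB].

**Lemma 2.1 (embedding).** Let $\mu$ be centred, with $H(\mu|\Gamma_h)<\infty$. There is a predictable, symmetric positive definite $\sigma$ such that $\int_0^h\sigma\,dW\sim\mu$ and
$$E\log\det\sigma_t\ge\operatorname{Ent}(\mu)-\operatorname{Ent}(\Gamma_h)\ \ (0<t<h),\qquad E\int_0^hG(\sigma_t^2)\,dt\le hH(\mu|\Gamma_h).\tag{2.4}$$
Consequently, every martingale law $Q$ with $H(Q|R_n)<\infty$ is the law of $(X^\sigma_{t_k})_k$ for some $\sigma\in\mathcal A$ with $J(\sigma)\le hH(Q|R_n)$.

*Proof.* The measure $\mu$ has finite second moment and finite entropy. Let $\nabla v$ push $\Gamma_h$ to $\mu$. By Itô's formula, the martingale
$$E[\nabla v(W_h)|\mathcal F_t]=(\nabla v*\Gamma_{h-t})(W_t)$$
has integrand
$$\sigma_t=(D^2v*\Gamma_{h-t})(W_t)\ge E[D_a^2v(W_h)|\mathcal F_t]>0.$$
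Concavity of $\log\det$ and (2.3) give the first inequality in (2.4). The second follows from $E\int_0^h|\sigma|^2dt=m_2(\mu)$ and
$$hH(\mu|\Gamma_h)=\tfrac12m_2(\mu)-\tfrac{dh}2-h\big(\operatorname{Ent}(\mu)-\operatorname{Ent}(\Gamma_h)\big).$$

For the last assertion, apply this construction on successive intervals to the conditional increment laws $\mu_k$ of $Q$. Continuity of the Brenier map in its target provides jointly measurable versions. Now use the chain rule $H(Q|R_n)=\sum_kE_QH(\mu_k|\Gamma_h)$. ∎

**Lemma 2.2 (sampling).** Let $X\in\mathcal X$ and $\eta>0$, and let $W'$ be an independent Brownian motion. The martingale laws $Q_n$ of $(X_{t_k}+\eta W'_{t_k})_k$ satisfy
$$\limsup_n hH(Q_n|R_n)\le J(X)+d\eta^2/2.$$

*Proof.* For $t\in[t_k,t_{k+1})$, let $\nu_{n,t}$ be the conditional law of $h^{-1/2}(X_{t_{k+1}}-X_{t_k})$ given $\mathcal F_{t_k}$. We first show that
$$\nu_{n,t}\to\mathcal N(0,\sigma_t^2)\quad\text{weakly, in }dt\otimes P\text{-measure}.\tag{2.5}$$
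Consider the subadditive functional
$$\rho_n(M)=h\sum_kE\big[1\wedge h^{-1/2}|M_{t_{k+1}}-M_{t_k}|\big].$$
For a martingale, Cauchy–Schwarz gives $\rho_n(M)\le\|M_1-M_0\|_2$. If $M$ has finite total variation $V$, then $\rho_n(M)\le E[1\wedge\sqrt hV]\to0$. The purely discontinuous martingale $N$ is an $L^2$-limit of finite-variation martingales, so $\rho_n(N)\to0$.

Choose adapted symmetric processes $\sigma^n$, constant on grid intervals, with $\sigma^n\to\sigma$ in $L^2(dt\otimes P)$. Then $\rho_n(X-\int\sigma^ndW)\to0$. The normalised increments of $\int\sigma^ndW$ are conditionally $\mathcal N(0,(\sigma^n_t)^2)$, and (2.5) follows.

For independent $A\sim\nu$ and $Z\sim\Gamma_1$, put
$$I(\nu)=\operatorname{Ent}(A+\eta Z)-\operatorname{Ent}(\eta Z).$$
This is the relative entropy of the law of $(A,A+\eta Z)$ with respect to the product of its marginals. Hence $I$ is nonnegative and weakly lower semicontinuous. The chain rule and convexity of relative entropy give
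$$\begin{aligned}hH(Q_n|R_n)&\le E\int_0^1H(\nu_{n,t}*\Gamma_{\eta^2}|\Gamma_1)\,dt\\&=\tfrac12\big(E|X_1-x|^2+d\eta^2-d\big)-E\int_0^1\big(I(\nu_{n,t})+d\log\eta\big)dt.\end{aligned}$$
We have $I(\mathcal N(0,\sigma^2))+d\log\eta=\frac12\log\det(\sigma^2+\eta^2I)\ge\log\det\sigma$. Also $E|X_1-x|^2=E\int|\sigma|^2dt+E|N_1|^2$. Fatou's lemma and (2.5) complete the proof. ∎

**Proof of Theorem 1(a).** Every $Q$ in (2.2) has an absolutely continuous terminal law. Lemma 2.1 therefore gives $\pi_n(f)\le U(f)$.

For any $\sigma\in\mathcal A$, Lemma 2.2 and (2.2) give
$$\liminf_n\pi_n(f)\ge Ef(X_1^\sigma+\eta W_1')-J(\sigma)-d\eta^2/2.$$
For $\eta\le1$, the negative parts of $f(X_1^\sigma+\eta W'_1)$ have a common integrable bound. If $X_1^\sigma$ has a density, the law of $X_1^\sigma+\eta W_1'$ converges in total variation as $\eta\to0$. So $f(X_1^\sigma+\eta W_1')\to f(X_1^\sigma)$ in law, and Fatou's lemma yields
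$$\liminf_n\pi_n(f)\ge Ef(X_1^\sigma)-J(\sigma).$$
Thus $\pi_n(f)\to U(f)$. If $f$ is lower semicontinuous, Fatou's lemma gives the last inequality for every $\sigma\in\mathcal A$, which proves (1.1). ∎

## 3. Proof of Theorem 3

**Lower bound in (a).** Fix $X\in\mathcal X$. The step interpolations of $X+\eta W'$ converge to $X+\eta W'$ in the Skorokhod topology. By dominated convergence, Lemma 2.2 and (2.2),
$$\liminf_n\pi_n(F(S^n))\ge EF(X+\eta W')-J(X)-d\eta^2/2.$$
Let $\eta\to0$.

**Upper bound in (a).** Choose $Q_n$ within $1/n$ of the supremum in (2.2). Let $(Y_k)$ have law $Q_n$, and put $a_n=E|Y_n-x|^2$. Comparison with $Q=R_n$ and Doob's inequality give $hH(Q_n|R_n)\le C(1+\sqrt{a_n})$. Summing (2.1) with $\delta=\frac12$ gives $a_n/4\le hH(Q_n|R_n)+d$. Hence
$$a_n\le K,\qquad hH(Q_n|R_n)\le K\tag{3.1}$$
for some $K$ independent of $n$.

Fix $0<\delta<\frac12$. We construct $Y\sim Q_n$ and $X\in\mathcal X$ together, using $W$ and independent random variables revealed at grid times. Given the construction up to $t_k$, let $\mu$ be the conditional law under $Q_n$ of the next increment $\Delta Y$. Put $p=\mu(|y|>\delta)$. The process $N$ will be constant between grid times.

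*Case 1: $p\le\delta$.* Write $\mu=(1-p)\mu'+p\mu''$ by conditioning on $|y|\le\delta$ and on $|y|>\delta$. Let $m$ be the mean of $\mu'$. On $[t_k,t_{k+1}]$, use Lemma 2.1 to produce a continuous increment $A-m$ with $A\sim\mu'$. This martingale increment stays in the ball of radius $2\delta$. At time $t_{k+1}$, make an independent choice:

- with probability $1-p$, set $\Delta Y=A$ and $\Delta N=m$;
- with probability $p$, draw $B\sim\mu''$ and set $\Delta Y=\Delta N=B$.

Then $\Delta Y\sim\mu$, and $\Delta N$ is conditionally centred because $\mu$ is. The increment of $X-Y$ is zero in the first alternative and $A-m$ in the second. It is centred, with second moment at most $p\,m_2(\mu')\le2\delta m_2(\mu)$.

Let $\kappa$ be the conditional expected contribution of this step to $J(X)$. Centring $\mu'$ reduces $hH(\mu'|\Gamma_h)$ by $|m|^2/2$. Hence
$$\kappa\le hH(\mu'|\Gamma_h)+\tfrac p2m_2(\mu'').$$
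With $e(p)=-p\log p-(1-p)\log(1-p)$, we have
$$(1-p)H(\mu'|\Gamma_h)+pH(\mu''|\Gamma_h)=H(\mu|\Gamma_h)+e(p).$$
Applying (2.1) to $\mu''$, we obtain
$$(1-\delta)\kappa\le hH(\mu|\Gamma_h)+h\,r(\delta),\qquad r(\delta):=e(\delta)+\tfrac{d\delta}2\log\tfrac1\delta.$$

*Case 2: $p>\delta$.* Use $\sigma=I$ on the interval, and at its end draw $\Delta Y=\Delta N\sim\mu$ independently. The increment of $X-Y$ is the Brownian increment. By (2.1),
$$(1-\delta)\kappa\le hH(\mu|\Gamma_h)+\tfrac{dh}2\log\tfrac1\delta.$$
In this case $m_2(\mu)>\delta^3$, so the expected number of such steps is at most $K/\delta^3$.

Summing over the steps gives, as $n\to\infty$,
$$(1-\delta)J(X)\le hH(Q_n|R_n)+r(\delta)+o(1).\tag{3.2}$$
The martingale $X_{t_k}-Y_k$ has terminal second moment at most $2\delta K+dhK/\delta^3$. On $[t_k,t_{k+1})$, the distance $|X_t-X_{t_k}|$ is at most $2\delta$ plus the oscillation of $W$ there. By Doob's inequality, the step interpolation $\bar Y$ satisfies
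$$\limsup_nE\|X-\bar Y\|_\infty\le2\delta+2\sqrt{2\delta K}.\tag{3.3}$$
Since $F$ is Lipschitz, (3.1)–(3.3) give the upper bound on letting $n\to\infty$ and then $\delta\to0$.

**(b)** Embed $Q_n$ directly by Lemma 2.1, so that $J(\sigma)\le hH(Q_n|R_n)$. Orthogonality of increments gives $E\|X^\sigma-\bar Y\|_{L^2}^2\le hK$. This proves the upper bound with $N=0$.

The expected squared $L^2$ distance between the two interpolations of a martingale $Y$ is at most $hE|Y_n-x|^2$. The bound (3.1) holds for either interpolation, and the laws in Lemma 2.2 have bounded second moments. So both interpolations give the same limit.

**(c)** For a continuous square-integrable martingale started at $0$, optional stopping at level $1$ gives
$$EF(X)\le20\,E[(1-X_1)\mathbf 1_{\{\sup X<1\}}]=20.$$
Now let $N$ make a single symmetric jump $\pm3$ at time $\frac12$, independently of $W$, and let $X=W/16+N$. We have $EF(N)=40$ and $E\|W\|_\infty\le2$, and $F$ is $80$-Lipschitz. Thus $EF(X)\ge30$, while $J(X)=G(1/256)+9/2<7$. ∎

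## 4. One-step error estimates

### 4.1 Convex reformulation

Let $\mathcal K$ be the class of Borel functions satisfying $c|y|^2-C\le\varphi(y)\le C(1+|y|^2)$ for some $c,C>0$. Condition (G) says that $q-f\in\mathcal K$. Write $\varphi^*$ for the Legendre transform, and define
$$\Lambda_h\varphi(p)=h\log\Big((2\pi h)^{-d/2}\int e^{(p\cdot y-\varphi(y))/h}dy\Big),\qquad T_h\varphi=(\Lambda_h\varphi)^*,$$
$$P_t\varphi(y)=\inf_{\sigma\in\mathcal A}\big\{E\varphi(y+\sqrt t\,M_1^\sigma)-t\,\ell(\sigma)\big\},\qquad \ell(\sigma)=\frac d2+E\int_0^1\log\det\sigma_s\,ds.$$

The operators $T_t$ and $P_t$ are monotone and commute with adding constants. Both map $aq$ to $aq+\frac{dt}2\log a$, so they preserve the growth bounds defining $\mathcal K$. The function $T_h\varphi$ is always convex. If $\varphi$ is convex, so is $P_t\varphi$, because the expression being minimised is jointly convex in $(y,\sigma)$. This last observation is from [DZ].

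Itô's isometry gives, for $\varphi=q-f$,
$$Ef(y+\sqrt t\,M_1^\sigma)-tJ(\sigma)=q(y)-\big(E\varphi(y+\sqrt t\,M_1^\sigma)-t\ell(\sigma)\big).\tag{4.1}$$
Replacing $\sigma$ by $\sigma/\sqrt t$ gives, for $t>0$,
$$P_t\varphi(y)=\tfrac d2t\log t+\inf_{\sigma}\{E\varphi(y+M_1^\sigma)-t\ell(\sigma)\}.\tag{4.2}$$
Finally, completing the square gives
$$h\log E\exp\Big(\frac{(q-\varphi)(y+W_h)-(y-p)\cdot W_h}{h}\Big)=q(y)+\Lambda_h\varphi(p)-p\cdot y.\tag{4.3}$$
The minimum over $p$ is $q(y)-T_h\varphi(y)$, attained at any $p\in\partial T_h\varphi(y)$. Backward induction therefore yields
$$\pi_n(f)=q(x)-T_h^n\varphi(x),\qquad\varphi=q-f\in\mathcal K.\tag{4.4}$$

**Lemma 4.1.** For convex $\varphi\in\mathcal K$,
$$\Lambda_h\varphi\le(P_h\varphi)^*\qquad\text{and}\qquad\Lambda_h(\varphi^*)\le P_h\varphi.$$

*Proof.* Let $Y$ have density proportional to $e^{(p\cdot y-\varphi(y))/h}$, and let $m=EY$. Apply Lemma 2.1 on $[0,1]$ to $(Y-m)/\sqrt h$. With the equality case of Gibbs' inequality, this gives
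$$P_h\varphi(m)\le E\varphi(Y)-h\operatorname{Ent}(Y)+\tfrac{dh}2\log(2\pi h)=p\cdot m-\Lambda_h\varphi(p).$$
The first inequality follows.

For $\sigma,\tau\in\mathcal A$, Young's inequality and $\operatorname{Tr}(\sigma\tau)\ge d+\log\det(\sigma\tau)$ give
$$E\varphi(y+\sqrt hM_1^\sigma)+E\varphi^*(p+\sqrt hM_1^\tau)\ge y\cdot p+h\ell(\sigma)+h\ell(\tau).$$
Hence $(P_h(\varphi^*))^*\le P_h\varphi$. Combine this with the first inequality applied to $\varphi^*$. ∎

For convex $\chi\in\mathcal K$, define
$$\mathcal D(\chi)=-\log\Big((2\pi)^{-d}\int e^{-\chi}\int e^{-\chi^*}\Big).$$
Given convex $\varphi\in\mathcal K$, put $\varphi_{y,p}(z)=h^{-1}[\varphi(y+\sqrt hz)-p\cdot(y+\sqrt hz)]$. Its conjugate is $w\mapsto h^{-1}[\varphi^*(p+\sqrt hw)-\sqrt h\,w\cdot y]$. Therefore
$$h\mathcal D(\varphi_{y,p})=p\cdot y-\Lambda_h\varphi(p)-\Lambda_h(\varphi^*)(y).$$
By Lemma 4.1,
$$T_h\varphi(y)-P_h\varphi(y)\le h\sup_p\mathcal D(\varphi_{y,p}).\tag{4.5}$$

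The functional reverse Santaló inequality of Klartag–Milman and Fradelizi–Meyer [FM] states that $\int e^{-\chi}\int e^{-\chi^*}\ge c^d$ for an absolute $c>0$. Thus, with an absolute constant $C_1$,
$$\mathcal D(\chi)\le C_1d.\tag{4.6}$$
This suffices for a single step. For the remaining steps we need a bound that is small when $\chi$ is nearly quadratic.

### 4.2 A dimension-free bound on the volume product

For smooth $\chi$ with positive definite Hessian, Calabi's invariant is
$$\Theta(\chi)=\chi^{ia}\chi^{jb}\chi^{kc}\chi_{ijk}\chi_{abc}.$$
Here subscripts denote derivatives, $(\chi^{ij})=(D^2\chi)^{-1}$, and repeated indices are summed.

**Lemma 4.2.** Let $\chi$ be smooth, with $cI\le D^2\chi\le CI$ for some $c>0$ and with bounded third and fourth derivatives. Then
$$\mathcal D(\chi)\le\tfrac12\sup\Theta(\chi).$$

*Proof.* Let $Y$ have density proportional to $e^{-\chi}$. Functions inside expectations are evaluated at $Y$. Put $g=D^2\chi$ and $\sigma=g^{-1/2}$, and let $\sigma_a$ be the columns of $\sigma$.

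We have $\log\int e^{-\chi}=\operatorname{Ent}(Y)-E\chi$. Apply Gibbs' inequality to the random vector $\nabla\chi(Y)$, using $\chi^*(\nabla\chi(y))=y\cdot\nabla\chi(y)-\chi(y)$ and $E[Y\cdot\nabla\chi]=d$. This gives
$$\log\int e^{-\chi^*}\ge\operatorname{Ent}(Y)+E\log\det g-d+E\chi.$$
Let $\nabla v$ be the Brenier map from the law of $Y$ to $\Gamma_1$. Adding the two relations and using (2.3), we get
$$\mathcal D(\chi)\le2E\log\det(\sigma D_a^2v)\le2E\operatorname{Tr}(\sigma D_a^2v)-2d.\tag{4.7}$$

For a vector field $\zeta$, put $\delta\zeta=\zeta\cdot\nabla\chi-\operatorname{div}\zeta$. As in the transport proof of the logarithmic Sobolev inequality [CE], bound $D^2_av$ by the distributional Hessian and integrate by parts:
$$2E\operatorname{Tr}(\sigma D_a^2v)\le2\sum_iE[\partial_iv\;\delta\sigma_i]\le d+\sum_iE(\delta\sigma_i)^2.$$
A cutoff justifies this step, since $\sigma$ and $D\sigma$ are bounded, $\nabla\chi$ grows linearly, and $E|\nabla v|^2=d$.

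Direct differentiation gives
$$\zeta\cdot\nabla(\delta\zeta)=\zeta^\top g\zeta+\operatorname{Tr}((D\zeta)^2)+\delta((D\zeta)\zeta).$$
Integrating by parts for $\zeta=\sigma_i$, we obtain $E(\delta\zeta)^2=E[\zeta^\top g\zeta+\operatorname{Tr}((D\zeta)^2)]$. Since $\sigma_i^\top g\sigma_i=1$, inequality (4.7) becomes
$$\mathcal D(\chi)\le E\sum_i\operatorname{Tr}((D\sigma_i)^2)\le E\sum_i|\sigma^{-1}(D\sigma_i)\sigma|^2=E\sum_j|B_j|^2,$$
where $B_j=\sigma^{-1}\partial_{\sigma_j}\sigma$.

Differentiating $\sigma g\sigma=I$ gives $\sigma(\partial_{\sigma_j}g)\sigma=-(B_j+B_j^\top)$. The matrix $B_j$ is similar to a symmetric matrix, so $\operatorname{Tr}(B_j^2)\ge0$. Hence
$$2\sum_j|B_j|^2\le\sum_j|\sigma(\partial_{\sigma_j}g)\sigma|^2=\Theta(\chi).\qquad∎$$

### 4.3 The limiting equation

Call $\varphi$ *regular* if it is $C^2$ and $cI\le D^2\varphi\le CI$ for some $c,C>0$. We use Huang's theorem [Hu, Theorem 1.1], with time rescaled. For regular $\varphi$, the problem
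$$\partial_t\Phi=\tfrac12\log\det D^2\Phi,\qquad\Phi(0,\cdot)=\varphi,$$
has a solution that is continuous for $t\ge0$ and smooth for $t>0$. The solution satisfies the same Hessian bounds. Its spatial derivatives of each order at least three are bounded on $[\varepsilon,\infty)\times\mathbb R^d$, for every $\varepsilon>0$.

**Lemma 4.3.** For regular $\varphi$, we have $P_t\varphi=\Phi(t,\cdot)$ and $P_hP_t\varphi=P_{t+h}\varphi$. Moreover,
$$\Theta(P_t\varphi)\le4d/t\qquad(t>0).$$

*Proof.* For $\sigma\in\mathcal A$, the process $s\mapsto\Phi(t(1-s),y+\sqrt tM_s^\sigma)$ has drift
$$\tfrac t2\big(\operatorname{Tr}(\sigma D^2\Phi\,\sigma)-\log\det D^2\Phi\big)\ge t\big(\log\det\sigma+\tfrac d2\big).$$
Equality holds for $\sigma=(D^2\Phi)^{-1/2}$. This feedback is bounded, uniformly positive, and Lipschitz in space for $s\le1-\varepsilon$. It therefore defines an element of $\mathcal A$. Since $\Phi$ grows quadratically and $\nabla\Phi$ linearly, we may take expectations up to time $1-\varepsilon$ and let $\varepsilon\to0$. This gives $P_t\varphi=\Phi(t,\cdot)$. The same argument for $\Phi(t+\cdot,\cdot)$ gives the semigroup property.

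The last assertion rests on Calabi's computation [Ca], whose parabolic form appears in [HW]. We include the computation to obtain the constant. Let $\mathcal L=2\partial_t-\Phi^{ab}\partial_a\partial_b$. By a linear change of coordinates, assume $D^2\Phi=I$ at the point considered. Put
$$A_{ij}=\Phi_{iab}\Phi_{jab},\qquad\Pi_{ijkl}=\Phi_{ijm}\Phi_{klm},\qquad\widetilde\Pi_{ijkl}=\Pi_{ijkl}+\Pi_{ikjl}+\Pi_{iljk},$$
$$B=\Pi_{ijkl}\Pi_{ikjl},\qquad M=\Phi_{ijkl}\Pi_{ijkl}.$$
Then $B\le|\Pi|^2=|A|^2$ and $|\widetilde\Pi|^2=3|A|^2+6B$. Also $\operatorname{Tr}A=\Theta$.

We have $\partial_a\Phi^{ij}=-\Phi_{aij}$, and differentiating the equation gives
$$\mathcal L\Phi^{ij}=-A_{ij},$$
$$\mathcal L\Phi_{ijk}=2\Phi_{abi}\Phi_{bcj}\Phi_{cak}-\Phi_{abi}\Phi_{abjk}-\Phi_{abj}\Phi_{abik}-\Phi_{abk}\Phi_{abij}.$$
By the product rule,
$$\begin{aligned}\mathcal L\Theta&=-3|A|^2+(4B-6M)-2\big(3B-6M+|D^4\Phi|^2\big)\\&=-2\big|D^4\Phi-\tfrac12\widetilde\Pi\big|^2-\tfrac32|A|^2+B\\&\le-\tfrac12|A|^2\le-\frac{\Theta^2}{2d}.\end{aligned}$$

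Fix $s>0$. Choose $s'<s$ so close to $s$ that $\beta(t)=4d/(t-s')$ dominates $\Theta$ at time $s$. For $t\ge s$, the function $w=\Theta-\beta$ is bounded and satisfies $\mathcal Lw\le-(\Theta+\beta)w/(2d)$. The coefficients of $\mathcal L$ are bounded, so the maximum principle gives $w\le0$. Thus $\Theta\le4d/(t-s)$. Let $s\downarrow0$. ∎

**Proposition 4.4.** For every convex $\varphi\in\mathcal K$, every $t\ge0$ and every integer $m\ge0$:

1. $\Lambda_h(P_t\varphi)\le(P_{t+h}\varphi)^*$. In particular, $T_h^m\varphi\ge P_{mh}\varphi$.
2. $T_h^mP_h\varphi\le P_{(m+1)h}\varphi+2dh\sum_{k=1}^m1/k$.
3. $T_h\varphi\le P_h\varphi+C_1dh$.

*Proof.* Assertion 3 follows from (4.5) and (4.6).

Suppose first that $\varphi$ is regular. The first inequality in assertion 1 follows from Lemmas 4.1 and 4.3. The rescaling in (4.5) multiplies $\Theta$ by $h$, so Lemmas 4.2 and 4.3 give
$$T_hP_{kh}\varphi\le P_{(k+1)h}\varphi+\frac{h^2}2\cdot\frac{4d}{kh},\qquad k\ge1.$$
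Induction proves assertion 2.

For general $\varphi\le C(1+|y|^2)$, let $\varphi_j$ be the convolution of
$$\max\{\varphi(y)+|y|^2/j,\ (C+2)|y|^2-j\}$$
with an even mollifier supported in $B(0,1/j)$. This function is uniformly convex and is quadratic outside a ball, so it is regular. Moreover, $\varphi\le\varphi_j\le C'(1+|y|^2)$ and $\varphi_j\to\varphi$ pointwise. Dominated convergence for each control gives $P_t\varphi\le P_t\varphi_j\to P_t\varphi$.

Assertion 2 passes to the limit because $T_h^mP_h\varphi\le T_h^mP_h\varphi_j$. For assertion 1, apply Fatou's lemma to
$$\Lambda_h(P_t\varphi_j)\le(P_{t+h}\varphi_j)^*\le(P_{t+h}\varphi)^*.$$
Taking conjugates gives $T_hP_t\varphi\ge P_{t+h}\varphi$, and iteration gives $T_h^m\varphi\ge P_{mh}\varphi$. ∎

## 5. Proofs of Theorems 1(b) and 2

Throughout this section, $\varphi=q-f\in\mathcal K$.

### Proof of Theorem 1(b)

Let $\psi(p)=\operatorname{ess\,sup}_y(p\cdot y-\varphi(y))$. Its conjugate $\hat\varphi=\psi^*$ is the largest convex function lying below $\varphi$ almost everywhere. So $\hat\varphi=q-\hat f$, and by (4.1),
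$$u(t,\cdot)=q-P_{1-t}\hat\varphi.$$
In particular, $u(t,\cdot)-q$ is concave. Since $f\le\hat f$ almost everywhere, $U(f)\le u(0,x)$.

For the reverse inequality, convergence of $L^{1/h}$ norms to the $L^\infty$ norm gives $\Lambda_h\varphi\to\psi$ pointwise. These functions are convex and satisfy the bounds of $\mathcal K$ uniformly in $h\le1$. The convergence is therefore locally uniform, and $T_h\varphi\to\hat\varphi$ pointwise with a uniform quadratic bound.

Apply Proposition 4.4(2) and (3) to the convex function $T_h\varphi$. This gives
$$T_h^n\varphi\le P_{1-h}(T_h\varphi)+o(1).$$
By (4.2) and dominated convergence for each control, $\limsup_nT_h^n\varphi(x)\le P_1\hat\varphi(x)$. Now (4.4) and Theorem 1(a) give
$$U(f)=u(0,x)=q(x)-P_1\hat\varphi(x).\tag{5.1}$$

At $S_{t_k}=y$, the proposed hedge is $y-p$ with $p\in\partial P_{1-t_k}\hat\varphi(y)$. By (4.3) and Proposition 4.4(1),
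$$\begin{aligned}&h\log E\big[e^{n(u(t_{k+1},S_{t_{k+1}})-\gamma_k\cdot(S_{t_{k+1}}-S_{t_k}))}\,\big|\,\mathcal F_{t_k}\big]\\&\qquad\le q(y)+(P_{1-t_k}\hat\varphi)^*(p)-p\cdot y=u(t_k,y).\end{aligned}$$
Iterate this inequality, and use $f(S_1)\le u(1,S_1)$ almost surely. ∎

### Proof of Theorem 2

Suppose that the first step satisfies
$$T_h\varphi\le P_h(\varphi^{**})+\varepsilon.\tag{5.2}$$
Proposition 4.4(2) then gives $T_h^n\varphi\le P_1(\varphi^{**})+\varepsilon+2dh(1+\log n)$. By (4.1), $U(f)\le q(x)-P_1(\varphi^{**})(x)$. Together with (4.4), this yields
$$U(f)-\pi_n(f)\le\varepsilon+2dh(1+\log n).\tag{5.3}$$

**(b)** Here $\varphi=\varphi^{**}$, and Proposition 4.4(3) gives (5.2) with $\varepsilon=C_1dh$.

**(a)** Let $\chi$ be any function such that $\chi-q$ is $L$-Lipschitz. Apply Gibbs' inequality to $y+\theta W_h$, where $\theta=(1+L/\sqrt{dh})^{-1}$. We obtain
$$\Lambda_h\chi(p)\ge p\cdot y-\chi(y)-L\theta\sqrt{dh}+\tfrac{dh}2(1-\theta^2)+dh\log\theta.$$
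Since $L\theta\sqrt{dh}\le dh$, taking the supremum over $y$ gives
$$\Lambda_h\chi\ge\chi^*-e_h,\qquad e_h=dh\big(1+\log(1+L/\sqrt{dh})\big).\tag{5.4}$$
This applies to $\chi=\varphi$. It also applies to $\chi=\varphi^*$, because
$$\varphi^*(p)-q(p)=\sup_z\{f(p+z)-q(z)\}.\tag{5.5}$$
Conjugate the first application, then use the second one and Lemma 4.1:
$$T_h\varphi\le\varphi^{**}+e_h\le\Lambda_h(\varphi^*)+2e_h\le P_h(\varphi^{**})+2e_h.$$
Now apply (5.3).

**(c)** By the first hypothesis, the supremum in (5.5) may be restricted to $|z|\le R$, where $R^2/2=K(1+R)$. Keeping the point $p+z$ fixed shows that the values of (5.5) at $p$ and $p'$ differ by at most $R|p-p'|+q(p-p')$. Subdividing the segment from $p$ to $p'$ shows that $\varphi^*-q$ is $R$-Lipschitz. So (5.4) still applies to $\varphi^*$, with $L=R$.

Let $|y-p|\le R$ and $h\le1/K$. The second hypothesis, with $r=h$, provides a set of measure at least $h^K$ on which
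$$f(w)-q(w-p)\ge f(y)-q(y-p)-(R+2)h.$$
Restrict the integral defining $\Lambda_h\varphi(p)$ to this set and take the supremum over $y$. This gives $\Lambda_h\varphi\ge\varphi^*-O(h\log n)$, uniformly in $p$. As in (a), inequality (5.2) holds with $\varepsilon=O(h\log n)$.

**(d)** First let $d=1$, and put $r(y)=\operatorname{dist}(y,\mathbb Z)$. Then $\varphi=q+r$. Its convex envelope is the piecewise linear interpolation of $q$ at the integers:
$$\chi=q+\tfrac12r(1-r).$$
Thus $\varphi\ge\chi+r/2$ and $q\le\chi\le q+\frac18$. The latter bounds imply
$$py-\chi(y)-\chi^*(p)\le\min\{0,\tfrac18-q(y-p)\}.$$
Hence, for $h\le1$,
$$\int e^{(py-\varphi(y)-\chi^*(p))/h}dy\le\int e^{1/8-q(y-p)}e^{-r(y)/(2h)}dy\le Ch,$$
because $e^{-r/(2h)}$ has integral at most $4h$ over each unit interval. Here and below $C$ is absolute. Therefore $\Lambda_h\varphi\le\chi^*+\frac h2\log h+Ch$.

In dimension $d$, the integrals factorise and the convex envelope $\chi=\hat\varphi$ is the sum of the coordinate envelopes. Taking conjugates gives
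$$T_h\varphi\ge\chi+dh(\tfrac12\log n-C).$$
By (4.4), (5.1) and Proposition 4.4(1),
$$U(f)-\pi_n(f)\ge P_{1-h}\chi(x)-P_1\chi(x)+dh(\tfrac12\log n-C).$$

By (4.2), the function $k(t)=P_t\chi(x)-\frac d2t\log t$ is concave. Since $q\le P_t\chi\le q+d/8$ and $\frac14\log2>\frac18$, we have $k(\frac12)\ge k(1)$. Concavity then gives $k(1-h)\ge k(1)$ for $h\le\frac12$. Consequently,
$$P_{1-h}\chi(x)-P_1\chi(x)\ge\tfrac d2(1-h)\log(1-h)\ge-\tfrac{dh}2,$$
which completes the proof. ∎
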